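\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\cU}{{\mathcal U}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness properties of Lie algebras]{Finiteness properties of nilpotent-by-finite-dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finitely generated Lie algebra over any field, with a nilpotent ideal $N$ of finite codimension. For abelian $N$ we show that $L$ is of type $\FP_n$ exactly when $\Lambda^nN$, or equivalently $N^{\otimes n}$, is a finitely generated $L/N$-module. The quotient $L/N$ is arbitrary and the extension need not split. For general $N$ we show that $L$ is of type $\FP_n$ whenever $(\gr N)^{\otimes n}$ is finitely generated. Both results are proved with coefficients.
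\end{abstract}

\maketitle

\section{Introduction}

A module is of \emph{type $\FP_n$} if it has a projective resolution which is finitely generated in degrees $\le n$. A Lie algebra $L$ over a field $k$ is of type $\FP_n$ if the trivial $U(L)$-module $k$ is. Consider an extension
\begin{equation}\label{extension}
0\to N\to L\to Q\to 0
\end{equation}
in which $N$ is nilpotent and $Q$ is finite dimensional.

\medskip

\noindent{\bf Question.} Which conditions on the action of $Q$ make $L$ of type $\FP_n$?

\medskip

For abelian $N$, Bryant and Groves \cite{BG1,BG2} related finite presentability of $L$ to finite generation of the tensor and exterior squares of $N$, and they classified the finitely presented metabelian Lie algebras. Kochloukova \cite{K} determined which $Q$-modules are of type $\FP_n$ over $U(L)$ when $N$ and $Q$ are both abelian and either \eqref{extension} splits or $n=1$. The expectation that splitting is unnecessary is the Lie algebra form of the Bieri--Groves conjecture; see \cite[Section 10]{FKS}. Groves and Kochloukova \cite{GK2} found a necessary condition for split extensions with $N$ free nilpotent and $Q$ abelian.

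Our first theorem is a complete answer for abelian $N$, with no restriction on $Q$, on the extension, or on the field.

\begin{thm}\label{thm A}
Suppose that $L$ is finitely generated and $N$ is abelian. Let $E\ne0$ be a finitely generated $Q$-module and let $n\ge1$. The following are equivalent.

(1) $E$ is of type $\FP_n$ over $U(L)$.

(2) The $Q$-module $\Lambda^nN\otimes E$ is finitely generated.

(3) The $Q$-module $N^{\otimes n}\otimes E$ is finitely generated.
\end{thm}

If $N$ is not abelian, $Q$ need not act on it. It does act on the factors of the lower central series $N=N^1\supset N^2\supset\cdots\supset N^{c+1}=0$. Put
$$G^i=N^i/N^{i+1},\qquad G=\gr N=G^1\oplus\cdots\oplus G^c.$$
We regard $G$ only as a $Q$-module and forget its bracket.

\begin{thm}\label{thm B}
Let $N$ be nilpotent and let $n\ge2$. If the $Q$-modules $G$, $E$ and $\Lambda^nG\otimes E$ are finitely generated, then $E$ is of type $\FP_n$ over $U(L)$.
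\end{thm}

By Theorem \ref{thm A}, no weaker condition on the finitely generated module $G$ would suffice. For an individual nonabelian $N$ the condition need not be necessary (example (D) in Subsection \ref{examples}), and we do not obtain an exact criterion in that case.

When \eqref{extension} splits, the modules $U(L)\otimes_{U(Q)}(\Lambda^jN\otimes E)$ form a resolution of $E$, and it follows at once that finite generation of $\Lambda^jN\otimes E$ for all $j\le n$ implies $\FP_n$. Without a splitting this resolution is not available. We work instead with the quotients $U(L)/U(L)N_M$, where $N_M$ runs through an increasing sequence of finite dimensional subalgebras of $N$. In such a quotient, a computation of degree $D$ in $Q$ does not see the cocycle of \eqref{extension}, provided that $M$ is large compared with $D$. So we need bounds on $D$ which do not depend on $M$. They come from the Noetherian property of a bigraded Rees algebra.

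The final section deduces a criterion which involves only $N/[N,N]$.

Modules are left modules unless we say otherwise, and $Q$ acts diagonally on tensor products, which are over $k$. We write $d=\dim Q$, $U=U(Q)$ and $\cU=U(L)$. The PBW filtration of the Noetherian ring $U$ is denoted by $U_r$. Increasing filtrations are zero in negative degrees.

\section{A criterion for type $\FP_n$}

Let $R$ be a ring, $E$ an $R$-module, and $n\ge1$. The Bieri--Eckmann criterion \cite[Theorem 1.3]{Bi} says that $E$ is of type $\FP_n$ if and only if, for every direct product $\prod R$ of copies of $R$, the map $(\prod R)\otimes_RE\to\prod E$ is bijective and $\Tor^R_i(\prod R,E)=0$ for $0<i<n$. The following consequence combines the filtration argument of Brown \cite{Br} with the idea, used for groups by Bieri and Renz \cite{BR}, of lowering a filtration by a chain map.

\begin{prop}\label{criterion}
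Let $F\to E$ be a free resolution which is an increasing union of subcomplexes $F_M$ of finitely generated free modules, each mapping onto $E$. Let $\pi:F_M\to Y_M$ be quasi-isomorphisms. Suppose there is $b\ge0$ such that, for all large $M$, the composite $F_M\subset F_{M+b}\to Y_{M+b}$ extends in degrees $\le n$ to a chain map
$$\psi:F_{M+b+1}\to Y_{M+b}.$$
Then $E$ is of type $\FP_n$.
\end{prop}

\begin{proof}
Let $M$ be large and let $z\in F_M$ be a cycle of degree $i<n$. For $i=0$ this means that $z$ maps to zero in $E$. If $z=\partial y$ with $y\in F_{M+b+1}$, then $\pi(z)=\partial\psi(y)$ in $Y_{M+b}$, so $z$ bounds in $F_{M+b}$. Now $z$ bounds in some $F_{M'}$, and the same reasoning applies with any larger integer in place of $M$. By descending induction on $M'$, the cycle $z$ bounds in $F_{M+b}$.

We have $(\prod R)\otimes_RF=\varinjlim_M\prod F_M$. This complex, augmented by $\prod E$, is therefore exact in degrees $<n$, and the Bieri--Eckmann criterion applies.
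\end{proof}

\section{When is a tensor power finitely generated}

\subsection{A Rees algebra}
Call a filtration of a $Q$-module $V$ \emph{standard} if $V_m=U_{\lambda m}V_0$ for an integer $\lambda\ge1$ and a finite dimensional generating subspace $V_0$, or if it is a finite direct sum of such filtrations, possibly with different $\lambda$.

Let $V^1,\ldots,V^t$ have standard filtrations, and put
$$V=V^1\otimes\cdots\otimes V^t,\qquad V_m=V^1_m\otimes\cdots\otimes V^t_m.$$
Let $K$ be the Chevalley--Eilenberg resolution $U\otimes\Lambda Q\otimes V\to V$, with $V$ included in degree $-1$. It is exact. For $M,D\ge0$ it has the subcomplex
$$K(M,D)_p=U_{D-p}\otimes\Lambda^pQ\otimes V_{M-p}\quad(p\ge0),\qquad K(M,D)_{-1}=V_{M+D}.$$

\begin{prop}\label{uniform}
(1) There is $a\ge0$ such that, for all $M$ and $D$, every cycle of degree $\ge0$ in $K(M,D)$ bounds in $K(M+a,D+a)$.

(2) If $V$ is finitely generated, there are $\mu\ge1$ and $m_0$ such that $V_{M+D}\subset U_{\mu D}V_M$ for all $M\ge m_0$ and $D\ge0$. Consequently, for $M\ge m_0$ the inclusion $K(M,D)\subset K(M+a,\mu D+a)$ is zero on homology.
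\end{prop}

\begin{proof}
Passing to direct summands, we may assume $V^i_m=U_{\lambda_im}V^i_0$. Put
$$T=U^{\otimes t}=U(Q^t),\qquad T_m=U_{\lambda_1m}\otimes\cdots\otimes U_{\lambda_tm},$$
so that $T_mV_M=V_{M+m}$ for $M\ge0$. Let $\mathfrak h=Q^t\rtimes Q$, where $Q$ acts on each factor by the adjoint action. The actions of $T$ and $U$ make $V$ a module over $U(\mathfrak h)=TU$. Since $T_m$ is stable under $\ad Q$, we have $T_mU_r=U_rT_m$ in $U(\mathfrak h)$. Hence we can form the bigraded Rees algebra
$$\cR=\bigoplus_{m,r\ge0}T_mU_r.$$

To see that $\cR$ is left Noetherian we use the method which Larsen and Lunts \cite[Section 3]{LL} apply to the Rees algebra of an augmentation ideal. Filter each summand by the PBW degree of $U(\mathfrak h)$. By the PBW theorem, the associated graded ring is the algebra of the commutative monoid
$$\{(\alpha_1,\ldots,\alpha_t,\beta,m,r)\in(\mathbb N^d)^{t+1}\times\mathbb N^2:\ |\alpha_i|\le\lambda_im,\ |\beta|\le r\}.$$
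This monoid is generated by its finitely many elements with $m+r=1$. So the associated graded ring is Noetherian, and therefore so is $\cR$.

Identify $U\otimes V$ with $U(\mathfrak h)\otimes_TV$. For $x\in Q$ let $\Delta x=(x,\ldots,x)\in Q^t$. The element $x-\Delta x$ commutes with $T$, and right multiplication by it induces the operator
$$u\otimes v\mapsto ux\otimes v-u\otimes xv.$$
The differential of $K$ is built from these operators and the bracket of $Q$. Thus $K$, with its augmentation, is a complex of $U(\mathfrak h)$-modules. For $M,D\ge p\ge0$ we have
$$T_mU_r\cdot K(M,D)_p=K(M+m,D+r)_p.$$
So $\bigoplus_{M,D}K(M,D)_p$ is an $\cR$-module generated by its finite dimensional component of bidegree $(p,p)$. Its submodule of cycles has finitely many homogeneous generators, and each of them bounds in $K$. Choose $a$ so that (1) holds for these generators, for all $p\le d$. Then (1) holds for all cycles.

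For (2), choose $m_0$ such that $V_{m_0}$ generates $V$ over $U$, and then $\mu$ such that $V_{m_0+1}\subset U_\mu V_{m_0}$. Applying $T_{M-m_0}$ gives $V_{M+1}\subset U_\mu V_M$. Now iterate.
\end{proof}

\subsection{Exterior powers}
We use two elementary facts. The tensor product of a finitely generated $Q$-module with a finite dimensional one is finitely generated. Also, if $V\otimes V'$ is finitely generated and $V'\ne0$, then $V$ is finitely generated, since a strictly increasing chain of submodules of $V$ gives one of $V\otimes V'$.

\begin{prop}\label{exterior}
Let $V$ and $E\ne0$ be finitely generated $Q$-modules. If $\Lambda^nV\otimes E$ is finitely generated, then so are $V^{\otimes j}\otimes E$ and $V^{\otimes j}$ for all $j\le n$.
\end{prop}

\begin{proof}
First suppose that $V\neq0$ has no nonzero finite dimensional submodule. Let $T=U^{\otimes n}$ and let $\alpha:V^{\otimes n}\to\Lambda^nV$ be the projection. We claim that $\alpha(Tv)\ne0$ for every nonzero $v\in V^{\otimes n}$.

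Choose a finite dimensional subspace $B\subset V$ with $v\in B^{\otimes n}$. We select $u_i\in U$ and $f_i\in V^*$ successively so that $f_i$ vanishes on $B_{i-1}=\sum_{l<i}u_lB$ and the contraction of $v$ with $f_1u_1\otimes\cdots\otimes f_iu_i$ is nonzero. At step $i$, write the previous contraction as $\sum_s y_s\otimes z_s$ with $y_s\in B$, $y_1\ne0$, and the $z_s$ linearly independent. As $Uy_1$ is infinite dimensional, there is $u_i$ with $u_iy_1\notin B_{i-1}$. Take $f_i$ vanishing on $B_{i-1}$ but not on $u_iy_1$. Now evaluate the determinant $f_1\wedge\cdots\wedge f_n$ on $(u_1\otimes\cdots\otimes u_n)v$. Since $f_l(u_iB)=0$ for $l>i$, only the identity permutation contributes, and the value is nonzero. This proves the claim.

The symmetric group $S_n$ permutes a PBW basis of $T$, so $\gr(T^{S_n})=(\gr T)^{S_n}$. The polynomial ring $\gr T$ is finite over this ring. Hence $T=T^{S_n}H$ with $H=U_m^{\otimes n}$ for some $m$. In any characteristic, $\ker\alpha$ is the sum of the fixed spaces of the transpositions, so it is stable under $T^{S_n}$. It follows that
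$$V^{\otimes n}\to\Hom_k(H,\Lambda^nV),\qquad v\mapsto\bigl(h\mapsto\alpha(hv)\bigr)$$
is injective. It is $Q$-linear for the adjoint action on $H$. Thus $V^{\otimes n}\otimes E$ embeds in the finitely generated module $H^*\otimes\Lambda^nV\otimes E$. The other modules are finitely generated by the second fact above.

In general, let $V'$ be the largest finite dimensional submodule of $V$. The conclusion holds for $V/V'$, and $V^{\otimes j}$ has a finite filtration with factors $V'^{\otimes(j-i)}\otimes(V/V')^{\otimes i}$.
\end{proof}

\begin{lemma}\label{bounds}
If $V$ is infinite dimensional and $V^{\otimes n}$ is finitely generated, where $n\ge1$, then $n\le d$ and $n!\ne0$ in $k$.
\end{lemma}

\begin{proof}
The module $V$ is finitely generated. Its filtration $V_m=U_mV_0$ is strictly increasing, so $\dim V_m^{\otimes n}\ge m^n$. By Proposition \ref{uniform}(2) this dimension is $O(m^d)$. If $k$ had characteristic $p$ with $0<p\le n$, then $S^pV$ would be Noetherian. But the $p$th powers span an infinite dimensional trivial submodule of $S^pV$.
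\end{proof}

\section{Main theorem}

We keep the notation of the introduction.

\begin{thm}\label{main}
Let $n\ge1$, and assume that $N$ is abelian if $n=1$. If the $Q$-modules $G$, $E$ and $\Lambda^nG\otimes E$ are finitely generated, then $E$ is of type $\FP_n$ over $\cU$.
\end{thm}

This contains Theorem \ref{thm B}. It also gives Theorem \ref{thm A}, as follows. If $N$ is abelian, then
$$\Tor_i^{\cU}(U,E)=H_i(N,E)=\Lambda^iN\otimes E.$$
If $E$ is of type $\FP_i$, this is a subquotient of a finitely generated $U$-module. Taking $E=k$ and $i=1$ shows that $N$ is a finitely generated $Q$-module when $L$ is finitely generated. Taking $i=n$ shows that (1) implies (2). Theorem \ref{main} gives the converse, and (2) is equivalent to (3) by Proposition \ref{exterior}.

We prove Theorem \ref{main} in Subsections \ref{filtering}--\ref{end}. We may assume $E\ne0$. We may also assume $\dim G=\infty$, since otherwise $\cU$ is Noetherian. By Proposition \ref{exterior} and Lemma \ref{bounds},
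\begin{equation}\label{hypothesis}
G^{\otimes j}\text{ and }G^{\otimes j}\otimes E\text{ are finitely generated for }j\le n,\text{ and }n!\ne0\text{ in }k.
\end{equation}

\subsection{Filtering the ideal}\label{filtering}
For a linear section $x\mapsto\hat x$ of $L\to Q$, write $\tau(x,y)=[\hat x,\hat y]-\widehat{[x,y]}\in N$.

\begin{lemma}\label{filtration}
There are a section and finite dimensional subalgebras $N_0\subset N_1\subset\cdots$ with union $N$ such that
$$\tau(Q,Q)\subset N_0,\qquad[\hat Q,N_m]\subset N_{m+1},$$
and the subspaces $G_m=\bigoplus_i(N_m\cap N^i)/(N_m\cap N^{i+1})$ form a standard filtration of $G$.
\end{lemma}

\begin{proof}
For a finitely generated $Q$-module $V$, fix a finite dimensional generating subspace $V_{(0)}$. Put $V_{(r)}=U_rV_{(0)}$, and let $|v|$ be the least $r\ge0$ with $v\in V_{(r)}$. On direct sums we take the maximum, and on $Q$ we put $|x|=0$. Call a multilinear map $f$ \emph{bounded} if $|f(v_1,\ldots,v_q)|\le C(1+\max|v_i|)$ for some constant $C$.

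\emph{Step 1.} If $V$ and $Z$ are finitely generated, the inclusion of the bounded cochains in $C^\bullet(Q,\Hom_k(V,Z))$ is a quasi-isomorphism.

Indeed, this complex is $\Hom_U(U\otimes\Lambda Q\otimes V,Z)$. Filter the resolution $U\otimes\Lambda Q\otimes V\to V$ by total degree, with $\Lambda^pQ$ in degree $p$. The associated graded complex is the Koszul resolution of $\gr V$, so every level of the filtration is exact. Since $\gr U$ is Noetherian, $V$ also has a resolution $P$ by finitely generated filtered free modules which is exact at every level. The two resolutions are homotopy equivalent by $U$-linear maps and homotopies which preserve the filtrations. Composition with these preserves boundedness, and every $U$-linear map $P_i\to Z$ is bounded. The assertion follows.

\emph{Step 2.} The filtration $L\supset N^1\supset N^2\supset\cdots$ has a linear splitting $L\cong Q\oplus G$ in which the bracket is bounded.

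We use induction on $c$, the case $c=0$ being trivial. Put $Z=N^c$ and $\bar L=L/Z$, and choose such a splitting $\bar L\cong Q\oplus\bar G$. Then $\bar L$ acts on $Z$ through $Q$, and the bounded cochains form a subcomplex $C_b^\bullet$ of $C^\bullet=C^\bullet(\bar L,Z)$. It suffices to show that $H^2(C^\bullet/C_b^\bullet)=0$, for then the extension $L\to\bar L$ is given by a bounded cocycle.

Give $Q$ degree $0$ and $G^i$ degree $i^2$. Every component of the bracket of $\bar L$ strictly raises this degree, except for the bracket of $Q$ and the action of $Q$ on $\bar G$. So $C^\bullet$ has a filtration, finite on each term, with associated graded complex
$$\bigoplus_jC^{\bullet-j}(Q,\Hom_k(\Lambda^j\bar G,Z)),$$
and $\gr C^\bullet_b$ consists of the cochains which are bounded as multilinear maps. Only $j\le2$ contributes to $H^2$. If $c=1$, then $\bar G=0$. Otherwise $n\ge2$, so $\bar G\otimes\bar G$ is finitely generated by \eqref{hypothesis}. In either case $V=\Lambda^j\bar G$ is finitely generated for $j\le2$. By Proposition \ref{uniform}(2), each of the filtrations $V_{(r)}$ and $\Lambda^j(\bar G_{(r)})$ is contained in the other after a linear change of index. Hence the two meanings of boundedness on $V$ agree, and Step 1 gives the required vanishing.

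\emph{Step 3.} Use the splitting of Step 2, with an integer bound $C\ge1$ for the bracket. Put $\lambda_i=(2C)^i$ and
$$N_m=\bigoplus_iG^i_{(\lambda_i(m+1))}.$$
Apart from the action of $Q$ on $G^i$, the $G^i$-component of a bracket depends only on the components of its arguments in $Q\oplus G^1\oplus\cdots\oplus G^{i-1}$. The stated properties now follow from $C\le\lambda_1$ and $C(1+\lambda_{i-1}(m+1))\le\lambda_i(m+1)$.
\end{proof}

\subsection{The complexes}
Fix the data of Lemma \ref{filtration} and a standard filtration $E_m$ of $E$. Let $F=\cU\otimes\Lambda L\otimes E$ be the Chevalley--Eilenberg resolution of $E$. The section identifies $\Lambda L$ with $\Lambda Q\otimes\Lambda N$. For $M\ge d$ put
\begin{align*}
F_M&=\bigoplus_{p,j}\cU\otimes\Lambda^pQ\otimes\Lambda^jN_{M-p}\otimes E_{M-p},\\
Y_M&=\bigoplus_p(\cU/\cU N_{M-p})\otimes\Lambda^pQ\otimes E_{M-p}.
\end{align*}
By Lemma \ref{filtration}, the $F_M$ are subcomplexes of finite rank with union $F$. Let $\pi:F_M\to Y_M$ be the projection on the terms with $j=0$, and zero on the others. Since $N$ kills $E$ and
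\begin{equation}\label{move}
N_m\hat Q\subset\cU N_{m+1},
\end{equation}
the kernel of $\pi$ is a subcomplex. So $Y_M$ is a complex, augmented to $E$, and there are transition maps $Y_M\to Y_{M+1}$.

The map $\pi$ is a quasi-isomorphism. To see this, filter by $p$. The $p$th graded piece of $F_M$ computes $H_\bullet(N_{M-p},\cU)\otimes\Lambda^pQ\otimes E_{M-p}$, and $\cU$ is a free right $U(N_{M-p})$-module.

Fix an ordered basis of $Q$, and let $\iota:U\to\cU$ be the linear map which sends an ordered monomial $x_1\cdots x_r$ to $\hat x_1\cdots\hat x_r$. Multiplication identifies $U(N)\otimes\iota(U)$ with $\cU$. For arbitrary $x_1,\ldots,x_r\in Q$ we have
\begin{equation}\label{straighten}
\hat x_1\cdots\hat x_r\equiv\iota(x_1\cdots x_r)\pmod{\cU N_{r-2}}.
\end{equation}
Indeed, when we reorder the product, each error term contains a value of $\tau$ followed by at most $r-2$ elements of $\hat Q$, and we can apply \eqref{move}.

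For $p\ge0$ let $X(M,D)_p$ be the image in $Y_M$ of
$$U(N_{M+D})\,\iota(U_{D-p})\otimes\Lambda^pQ\otimes E_{M-p},$$
and put $X(M,D)_{-1}=E_{M+D}$. We always assume $M\ge D+d$. The differential of $Y_M$ involves right multiplication by $\hat x$. By \eqref{straighten}, on $X(M,D)$ this operation is given by
\begin{equation}\label{untwisted}
s\,\iota(u)\mapsto s\,\iota(ux)\qquad(s\in U(N),\ u\in U_{D-p}).
\end{equation}
In particular $X(M,D)$ is a subcomplex of the augmented complex $Y_M$. The transition maps send $X(M,D)$ into $X(M',D')$ when $M'\ge M$ and $D'\ge D$.

\subsection{The split abelian case}
Let $L^0=G\rtimes Q$, where $G$ is an abelian ideal filtered by the $G_m$. The constructions above apply to $L^0$, and we mark them with a superscript $0$. Thus $\cU^0=S(G)U$.

Suppose $m+r\le l$. Choose a basis of $G$ which is compatible with the decomposition $\bigoplus G^i$ and with the subspaces $G_m\subset G_l$.

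\begin{lemma}\label{basis}
The products $su$, where $s$ is a monomial in the basis vectors outside $G_m$ and $u$ is an ordered monomial in $U$, form a basis of the right $S(G_m)$-module $\cU^0$. Those which lie in $S(G_l)U_r$ form a basis of the submodule $S(G_l)U_r$.
\end{lemma}

\begin{proof}
For $g\in G_m$ we have $ug=\sum(u_{(1)}\cdot g)u_{(2)}$, in the usual notation for the coproduct. So $S(G_l)U_r$ is a submodule, and $ug\equiv gu$ modulo terms of lower degree in $Q$. Both assertions are clear in the associated graded modules for this degree.
\end{proof}

\begin{prop}\label{split filling}
There is $a_0$ with the following property. For every $D$ there is $D'\ge D$ such that, for all large $M$, the map $X^0(M,D)\to X^0(M+a_0,D')$ is zero on homology in degrees $-1\le i<n$.
\end{prop}

\begin{proof}
Write $S=S(G_{M+D})$, and consider the subcomplex
$$B=\bigoplus_{p,j}S\,U_{D-p}\otimes\Lambda^pQ\otimes\Lambda^jG_{M-p}\otimes E_{M-p}$$
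of $F^0_M$. Filtering by $p$ and using Lemma \ref{basis}, we see that $\pi$ maps $B$ quasi-isomorphically onto the part of $X^0(M,D)$ in degrees $\ge0$. The differential of $B$ has two parts. One is the Chevalley--Eilenberg differential of $Q$, which preserves $j$. The other moves a vector from $\Lambda^jG$ into the coefficient.

Let $B'=S\otimes\Lambda G_{M+D}\otimes E_{M+D}$ be the Koszul complex of $S$ tensored with $E_{M+D}$. It resolves $E_{M+D}$. Define $\epsilon:B\to B'$ to be zero for $p>0$, and by
$$\epsilon(su\otimes v)=s\otimes u\cdot v\qquad(v\in\Lambda^jG_M\otimes E_M)$$
for $p=0$. The map $\epsilon$ kills the image of the first part of the differential. It commutes with the second part, by the formula $ug=\sum(u_{(1)}\cdot g)u_{(2)}$. It also respects the augmentations. Hence the cone $Z(M,D)$ of $\epsilon$, with $B'$ placed at $p=-1$, is quasi-isomorphic to $X^0(M,D)$, compatibly with the transition maps.

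Filter $Z(M,D)$ by $j$. The $j$th graded piece is $S\otimes K(M,D)$, shifted by $j$, where $K$ is formed for $V=\Lambda^jG\otimes E$. For $j\le n$, \eqref{hypothesis} shows that $V$ is a filtered direct summand of the finitely generated module $G^{\otimes j}\otimes E$. So Proposition \ref{uniform} gives $a$ and $\mu$ such that, for large $M$, the map
$$Z(M,D)\to Z(M+a,\mu D+a)$$
is zero on the homology of all graded pieces with $j\le n$.

A cycle of degree $i<n$ involves only $j\le i+1\le n$. Each application of the above map lowers its filtration, modulo boundaries. After $n+1$ applications it bounds, so we can take $a_0=(n+1)a$.
\end{proof}

\subsection{Passing to $L$}
Give the elements of $N^i$ weight at most $c+1-i$. Let $W_wU(N)$ be the span of the products of total weight at most $w$. Brackets strictly lower the total weight, so the PBW theorem gives
$$\gr^WU(N)=S(G),\qquad\gr^WU(N_m)=S(G_m),$$
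with $G^i$ in weight $c+1-i$. Put $W_w\cU=W_wU(N)\,\iota(U)$. Give $Y_M$ the quotient filtration and $X(M,D)$ the induced one, with $\Lambda Q$ and $E$ in weight $0$.

\begin{lemma}\label{graded}
For $M\ge D+d$ there is an isomorphism of complexes $\gr^WX(M,D)\cong X^0(M,D)$, compatible with the transition maps. Moreover, in degrees $\ge0$,
\begin{align*}
N_{M+D}\cdot W_wX(M,D)&\subset W_{w+c}X(M,D),\\
\hat Q\cdot W_wX(M,D)&\subset W_wX(M,D+1)\qquad(M>D+d).
\end{align*}
\end{lemma}

\begin{proof}
As vector spaces, $\gr^W\cU=S(G)\otimes U=\cU^0$. For $y\in N^i$ and an ordered monomial $u$ we have
$$\iota(u)\,y=\sum\bigl(\ad\iota(u_{(1)})\,y\bigr)\,\iota(u_{(2)}).$$
The element in parentheses lies in $N^i$, and its class in $G^i$ is $u_{(1)}\cdot\bar y$. So $\gr^W\cU=\cU^0$ as right $S(G)$-modules.

Let $l=M+D$, $m=M-p$ and $r=D-p$. By the same formula, $P=U(N_l)\iota(U_r)$ is a right $U(N_m)$-submodule of $\cU$, and $\gr^WP=S(G_l)U_r$. The basis in Lemma \ref{basis} therefore lifts to a filtered basis of $\cU$ over $U(N_m)$ which contains a filtered basis of $P$. It follows that $\gr^W(\cU/\cU N_m)=\cU^0/\cU^0G_m$, and that under this identification the image of $P$ corresponds to the image of $S(G_l)U_r$. This identifies the terms of the two complexes. Their differentials agree by \eqref{untwisted}.

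The first inclusion is clear. For the second, write
$$\hat x\,s\,\iota(u)=[\hat x,s]\,\iota(u)+s\,\hat x\,\iota(u).$$
The derivation $\ad\hat x$ preserves $W_wU(N)$ and maps $U(N_l)$ into $U(N_{l+1})$. In the last term we may replace $\hat x\,\iota(u)$ by $\iota(xu)$, by \eqref{straighten}.
\end{proof}

\begin{cor}\label{filling}
Put $a_1=(nc+1)a_0$. For every $D$ there is $D'\ge D$ such that, for all large $M$ and all $w\le nc$, every cycle in $W_wX(M,D)$ of degree $-1\le i<n$ bounds in $W_wX(M+a_1,D')$.
\end{cor}

\begin{proof}
The complex $X^0(M,D)$ is graded by weight. By Proposition \ref{split filling} and Lemma \ref{graded}, a cycle in $W_w$ becomes homologous within $W_w$ to a cycle in $W_{w-1}$ once we increase $M$ by $a_0$ and enlarge $D$. The new value of $D$ does not depend on $M$. Repeat this $w+1$ times.
\end{proof}

\subsection{End of the proof}\label{end}
We verify the hypothesis of Proposition \ref{criterion} with $b=(n+1)a_1$. It matters here that $a_1$ does not depend on $D$, because the values of $D$ below depend on $b$.

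Choose a basis of each space $\Lambda^pQ\otimes\Lambda^jN_{M+b+1-p}\otimes E_{M+b+1-p}$ which extends a basis of the corresponding space for $F_M$. Call these vectors \emph{cells}. They form a $\cU$-basis of $F_{M+b+1}$ containing a basis of $F_M$. The boundary of a cell of positive degree is a combination of cells with coefficients in $k+\hat Q+N_{M+b+1}$.

Put $M_i=M+(i+1)a_1$. For $i=0,\ldots,n$ and large $M$ we construct a $\cU$-linear chain map $\psi_i:F_{M+b+1}\to Y_{M_i}$, defined in degrees $\le i$, with the following properties.

(a) It respects the augmentations and restricts to the natural map on $F_M$.

(b) It sends each cell of degree $i$ into $W_{ic}X(M_i,D_i)$, for some $D_i\ge d$ independent of $M$.

The natural map sends each cell of $F_M$ into $W_0X(M_i,d)$, so only the other cells need attention. If $v$ is such a cell of degree $0$, its augmentation lies in $E_{M+b+1}=X(M,b+1)_{-1}$. Corollary \ref{filling} gives a preimage in $W_0X(M_0,D_0)$, which we take as $\psi_0(v)$.

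Now let $1\le i\le n$. In degrees $<i$ let $\psi_i$ be $\psi_{i-1}$ followed by the transition map. Let $v$ be a cell of degree $i$ outside $F_M$. Then $\psi_{i-1}(\partial v)$ is a cycle of degree $i-1$ in the augmented complex $Y_{M_{i-1}}$. By (b) and Lemma \ref{graded} it lies in
$$W_{ic}X(M_{i-1},D_{i-1}+b+1).$$
By Corollary \ref{filling}, its image in $Y_{M_i}$ is the boundary of an element of $W_{ic}X(M_i,D_i)$, with $D_i$ independent of $M$ and $v$. Take this element as $\psi_i(v)$.

We have imposed only finitely many lower bounds on $M$. Since $M_n=M+b$, the map $\psi_n$ is the one required in Proposition \ref{criterion}. This proves Theorem \ref{main}.\qed

\subsection{Some examples}\label{examples}
In these examples $k$ has characteristic zero. We use the following observation. If $\varepsilon_1,\ldots,\varepsilon_n$ are positive integers, the forms $\sum_i\varepsilon_it_i^r$, $1\le r\le n$, have no common zero other than the origin, by the Vandermonde determinant. So $k[t_1,\ldots,t_n]$ is finite over the ring which they generate.

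(A) Let $Q=k^n$ act on $N=k[t]$ by $t,t^2,\ldots,t^n$. Then $N^{\otimes n}$ is finitely generated, so every extension of $Q$ by $N$ is of type $\FP_n$. In particular, the bound $n\le d$ in Lemma \ref{bounds} is attained.

(B) Let $J\subset A=k[s,t]$ be the span of the monomials of degrees $1,\ldots,n$. The algebra $Q=\mathfrak{sl}_2\ltimes J$ acts on $A$, with $\mathfrak{sl}_2$ acting by linear vector fields and $J$ by multiplication. The module $A^{\otimes n}$ is finitely generated already over $J$.

The module $A^{\otimes(n+1)}$ is not finitely generated over $Q$. Indeed, $J$ acts on it by polynomials which vanish at all points $(v,\zeta v,\ldots,\zeta^nv)$, where $v\in\bar k^2$ and $\zeta$ is a primitive $(n+1)$st root of unity. So its $J$-coinvariants form an infinite direct sum of nonzero finite dimensional modules.

The Koszul complex of $s,t$ gives $H^i(J,A)=0$ for $i<2$ and $H^2(J,A)=k$. By the Hochschild--Serre spectral sequence the same holds for $Q$. Hence there is a nonsplit extension of $Q$ by $A$. It is not solvable, and it is of type $\FP_n$ but not $\FP_{n+1}$.

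(C) Keep $Q$ and $A$ from (B), with $n\ge2$. Let $N=Ae\oplus Af\oplus Az$ be the Heisenberg algebra over $A$, with $[e,f]=z$. Let $\mathfrak{sl}_2$ act on the coefficients, and let $g\in J$ act on the three summands by $g$, $g$ and $2g$. Twist $N\rtimes Q$ by a nonzero class in $H^2(Q,Az)=k$. The resulting algebra $L$ is of type $\FP_n$ by Theorem \ref{thm B} and the observation above. It does not split. For $H^1(Q,N/Az)=0$, so a splitting could be conjugated to one which differs from the given section by a map into $Az$, and this would make the class zero.

(D) Take $Q=k^3$ and $A=k[t]$ as in (A). Let $N=A\oplus\Lambda^2A$ be free nilpotent of class $2$, and let $L=N\rtimes Q$. The triple brackets in the free Lie algebra on $A$ span a quotient of $A^{\otimes3}$, which is finitely generated. So $L$ is finitely presented, hence of type $\FP_2$. But $G\otimes G$ maps onto $\Lambda^4A$, which is not finitely generated by Proposition \ref{exterior} and Lemma \ref{bounds}. By Proposition \ref{exterior} again, $\Lambda^2G$ is not finitely generated.

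\section{An application}

The hypothesis of Theorem \ref{thm B} can be checked on the abelianization of $N$, at the cost of a higher tensor power.

\begin{cor}\label{abelianization}
Let $N$ be a nilpotent ideal of class $c\ge1$ and finite codimension in $L$, and let $n\ge2$. If $(N/[N,N])^{\otimes cn}$ is a finitely generated $L/N$-module, then $L$ and all its quotients are of type $\FP_n$.
\end{cor}

\begin{proof}
The modules $(G^1)^{\otimes j}$ are finitely generated for $j\le cn$, and $G^i$ is a quotient of $(G^1)^{\otimes i}$. So $G$ and $G^{\otimes n}$ are finitely generated, and Theorem \ref{thm B} applies. The hypothesis passes to the image of $N$ in any quotient of $L$.
\end{proof}

The exponent is close to the best possible. For finitely generated split extensions with $N$ free nilpotent and $Q$ abelian, Groves and Kochloukova \cite{GK2} showed that type $\FP_n$ forces the tensor power of exponent $c(n-1)+1$ to be finitely generated.

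Finally, Theorem \ref{thm A} and Lemma \ref{bounds} give the following. For metabelian $L$, the assertion about the characteristic is in \cite{GK1}.

\begin{cor}
Let $L$ be of type $\FP_n$, $n\ge1$, with an abelian ideal $N$ of finite codimension $d$. Then every quotient of $L$, and every extension of $L/N$ by the module $N$, is of type $\FP_n$. If $n>d$, or if $0<\operatorname{char}k\le n$, then $L$ is finite dimensional.
\end{cor}

\end{document}
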